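\documentclass[reqno,11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[textheight=24 true cm, totalwidth=16.5 true cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\NW{\textsf{NW}}
\def\SE{\textsf{SE}}
\def\NE{\textsf{NE}}

\title{Singular walks in the quarter plane and a linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q(x,y,t)$ be the generating function of one of the five singular models of
quadrant walks. Bostan, Di~Vizio and Raschel proved that it is differentially
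transcendental in the space variables for each $t\in(0,\frac12]$, and strongly so
at $t=\frac12$. We give a short and self-contained proof of their theorem. A single
linear recurrent sequence both parametrizes the kernel curve and locates the
relevant poles, so that the models need not be examined one at a time. No Galois
theory and no external transcendence criterion is used. The proof allows arbitrary
positive weights, and it determines all the algebraic partial differential
equations in $x,y$ that $Q$ satisfies.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

We study lattice walks that start at $(0,0)$ and never leave $\N^2$. The steps
$\NW=(-1,1)$ and $\SE=(1,-1)$ have weight $1$. The steps $\textsf{E}=(1,0)$,
$\textsf{N}=(0,1)$ and $\NE=(1,1)$ have real weights $a,b,c\geq0$ respectively,
not all zero, and there are no other steps. The weight of a walk is the product of
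the weights of its steps. If $q_{i,j,n}$ is the total weight of the walks with $n$
steps that end at $(i,j)$, we put
\begin{equation}\label{eq:Q}
 Q(x,y)=Q(x,y,t)=\sum_{i,j\geq0}\Bigl(\sum_{n\geq0}q_{i,j,n}t^n\Bigr)x^iy^j .
\end{equation}
Throughout, $t$ is a fixed number in $(0,\frac12]$. The inner sums then converge
(Lemma~\ref{lem:finite}), and $Q$ is regarded as a formal power series in $x,y$.
The five unweighted \emph{singular models} are listed in Table~\ref{tab:models}.

\begin{table}[ht]\centering
\begin{tabular}{|c|ccccc|}\hline
model & $\mathcal A$ & $\mathcal B$ & $\mathcal C$ & $\mathcal D$ & $\mathcal E$\\ \hline
$(a,b,c)$ & $(0,0,1)$ & $(1,1,0)$ & $(1,1,1)$ & $(0,1,0)$ & $(0,1,1)$\\ \hline
\end{tabular}
\caption{The singular models, described by the weights of \textsf{E}, \textsf{N} and \NE.}
\label{tab:models}
\end{table}

A series is \emph{differentially transcendental} over a field, with respect to a
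given variable, if the series and its successive derivatives in that variable are
algebraically independent over the field. One adds the word \emph{strongly} when
the field is that of the germs of meromorphic functions at the origin.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro}
For all weights $a,b,c$ as above, in particular for the models
$\mathcal A,\dots,\mathcal E$, and for all $t\in(0,\frac12]$, the series $Q(x,0)$
and $Q(0,y)$ are differentially transcendental over $\C(x)$ and $\C(y)$
respectively, and $Q(x,y)$ is differentially transcendental over $\C(x,y)$ with
respect to $x$ and with respect to $y$. When $t=\frac12$, all these series are
strongly differentially transcendental.
\end{theorem}

For the five models this is the main theorem of Bostan, Di~Vizio and Raschel
\cite[Thm.~1]{BDVR25}. Its bivariate part has to be understood as above, because
$Q$ does satisfy an equation involving mixed derivatives. We shall see in
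Section~\ref{sec:remarks} that this equation generates all the others.

\paragraph*{State of the art.}
The singular models were isolated in the classification of Bousquet-M\'elou and
Mishna \cite{BMM10}. Mishna and Rechnitzer \cite{MR09}, then Melczer and Mishna
\cite{MM14}, solved them by the iterated kernel method in their work on the
non-D-finiteness of $Q(1,1,t)$. Building on \cite[Chap.~6]{FIM17}, Dreyfus,
Hardouin, Roques and Singer \cite{DHRS20} parametrized the kernel curve, derived a
$q$-difference equation and studied its poles. They obtained differential
transcendence for weighted models and small transcendental $t$. Bonnet
\cite{Bon26} adapted their method to interacting boundaries.

The full range $t\in(0,\frac12]$ is due to \cite{BDVR25}. There, each of the five
models is treated separately for $t<\frac12$ and for $t=\frac12$, which leads to
ten explicit parametrizations and ten functional equations, each shown to have no
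rational solution. The conclusion is then drawn from the theorem of Ishizaki and
Ogawara \cite{Ish98,Oga14} if $t<\frac12$, and from the Galois-theoretic main
theorem of \cite{BDVR24} if $t=\frac12$.

\paragraph*{Our contributions and techniques.}
We keep the general plan of \cite{DHRS20,BDVR25}, but reverse two of its stages.
We first follow the orbit of a pole, and only afterwards obtain a parametrization,
by interpolating this orbit. In the coordinates $1/x,1/y$ the orbit is a linear
recurrent sequence $(u_n)$. The ten functional equations become the single formula
\[
 \sigma g-g=-\frac{\delta X}{X\,(X^2+bX+c)},
\]
where $\sigma$ is a dilation or a translation, $\delta$ is a derivation and $X$ is
a Laurent polynomial whose coefficients are never computed. The ten studies of
poles become one fact, proved by positivity: $u_n\neq0$ for $|n|\geq2$. The two
external theorems are replaced by a direct argument
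(Proposition~\ref{prop:holder}).

Several ingredients are borrowed. That the reciprocals of iterated kernel roots
obey a linear recurrence is taken from \cite{MR09,MM14}. The cutting of walks
along antidiagonals in Lemma~\ref{lem:finite} is that of \cite{MR09,BDVR25}. The
proof of Proposition~\ref{prop:holder} assembles classical arguments going back to
H\"older \cite{Hol87}. Its first step is a continuation argument of the kind used
in \cite{Kla03,BDVR24}. Its second step is the difference analogue of a lemma of
Ostrowski \cite{Ost46}, for which see \cite{Kar81,HS08,Sch10}. Its third step is
standard in rational summation \cite{Abr71}. All of these are proved below.

\section{On the definition of \texorpdfstring{$\boldsymbol{Q(x,y,t)}$}{Q(x,y,t)}
for \texorpdfstring{$\boldsymbol{t\in(0,\frac12]}$}{t in (0,1/2]}}

\begin{lemma}\label{lem:finite}
The inner sums in \eqref{eq:Q} are finite.
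\end{lemma}

\begin{proof}
Let $m=i+j$. The sum of the coordinates is unchanged by \NW{} and \SE{} and is
increased by the other steps. So a walk ending at $(i,j)$ makes at most $m$ other
steps, and it never makes $m+1$ consecutive steps \NW. Cutting words into blocks
of length $m+1$, we see that at most $2^n(1-2^{-m-1})^{\lfloor n/(m+1)\rfloor}$
words of length $n$ in the letters \NW, \SE{} avoid this pattern. The generating
function of these words thus has a finite value $W$ at $t\leq\frac12$, and the
inner sum is at most $\sum_{\ell=0}^m t^\ell(a+b+c)^\ell\,W^{\ell+1}$.
\end{proof}

Removing the last step of a walk gives, as in \cite{BMM10},
\[
 Q=1+t(ax+by+cxy)\,Q+t\,\frac xy\bigl(Q-Q(x,0)\bigr)+t\,\frac yx\bigl(Q-Q(0,y)\bigr).
\]
Set $F(x)=tx^2Q(x,0)$ and $G(y)=ty^2Q(0,y)$. After multiplication by $xy$ we get
the following identity in $\C[[x,y]]$:
\begin{equation}\label{eq:kernel}
 K(x,y)\,Q(x,y)=xy-F(x)-G(y).
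\end{equation}
Here the kernel is $K(x,y)=-tx^2y^2H(1/x,1/y)$, where
\[
 H(U,V)=U^2+V^2-\lambda UV+bU+aV+c,\qquad \lambda=1/t\geq2 .
\]

\section{On the differential transcendence of
\texorpdfstring{$\boldsymbol{Q(x,y,t)}$}{Q(x,y,t)}}

We write $\cO_x$, $\cO_y$, $\cO_{x,y}$ for the rings of complex \emph{polynomials}
in the indicated variables if $t<\frac12$, and for the rings of \emph{convergent
power series} if $t=\frac12$. Algebraic independence over one of these rings is
the same as over its field of fractions. Since polynomials are convergent series,
the next statement contains Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $t\in(0,\frac12]$.
\begin{enumerate}
\item[(i)] The series $Q(x,0)$ and its derivatives are algebraically independent
over $\cO_x$. The same holds for $Q(0,y)$ over $\cO_y$.
\item[(ii)] The series $Q$, $\partial_x^iQ$ $(i\geq1)$ and $\partial_y^jQ$
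$(j\geq1)$, taken together, are algebraically independent over $\cO_{x,y}$.
\end{enumerate}
\end{theorem}

Exchanging $x$ and $y$ exchanges $a$ and $b$ and preserves the statement. We may
therefore assume that
\begin{equation}\label{eq:bc}
 b+c>0,
\end{equation}
as is already the case in Table~\ref{tab:models}.

\subsection{A recurrent sequence}

Let $e_n=a$ for even $n$ and $e_n=b$ for odd $n$. We define complex numbers
$(u_n)_{n\in\Z}$ by taking $u_0=0$, taking for $u_1,u_{-1}$ the two roots (possibly
equal) of $H(0,V)=V^2+aV+c$, and requiring
\begin{equation}\label{eq:rec}
 u_{n+1}+u_{n-1}=\lambda u_n-e_n\qquad(n\in\Z).
\end{equation}
The two roots of $H(U,\cdot)$ add up to $\lambda U-a$, and those of $H(\cdot,V)$
add up to $\lambda V-b$. So \eqref{eq:rec} holds for $n=0$, and each use of it
replaces one root by the other. By induction in both directions,
\begin{equation}\label{eq:vieta}
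 H(u_{2n},V)=(V-u_{2n-1})(V-u_{2n+1})\qquad(n\in\Z).
\end{equation}

\begin{lemma}\label{lem:nonzero}
If $|n|\geq2$, then $u_n\neq0$.
\end{lemma}

\begin{proof}
Since $e_{-n}=e_n$, we have $u_{\pm n}=A_nu_{\pm1}-B_n$ for $n\geq0$, where
$A_0=B_0=B_1=0$, $A_1=1$ and, for $n\geq1$,
\begin{align*}
 A_{n+1}-A_n&=(A_n-A_{n-1})+(\lambda-2)A_n,\\
 B_{n+1}-B_n&=(B_n-B_{n-1})+(\lambda-2)B_n+e_n .
\end{align*}
As $\lambda\geq2$ and $e_n\geq0$, both sequences are nonnegative and nondecreasing,
by induction. Hence $A_n\geq1$ and $B_n\geq B_2=b$ for $n\geq2$. Suppose that
$u_{\pm n}=0$ for such an $n$. Then $u_{\pm1}=B_n/A_n$ is a nonnegative root of
$V^2+aV+c$. This forces $c=0$ and $B_n=0$, hence $b=0$, contrary to \eqref{eq:bc}.
\end{proof}

\subsection{Parametrization and functional equation}

The sequence $(e_n)$ has period $2$, so $(u_n)$ satisfies the homogeneous
recurrence with characteristic polynomial $(T^2-1)(T^2-\lambda T+1)$. If
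$t<\frac12$, its roots are $1,-1,v,v^{-1}$, with $v>0$ and $v\neq1$. If
$t=\frac12$, they are $1,1,1,-1$. Consequently
\[
 u_n=\gamma_n+p(z_n),
\]
where $(\gamma_n)$ has period $2$ and where $z_n$ and $p$ are as follows, for some
$\alpha,\beta\in\C$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|}\hline
 & z_n & p(z) & \tau(z) & \delta\\ \hline
 t<\frac12 & v^n & \alpha z+\beta z^{-1} & vz & (v-v^{-1})\,z\frac{d}{dz}\\ \hline
 t=\frac12 & n & \alpha z^2+\beta z & z+1 & 2\frac{d}{dz}\\ \hline
\end{array}
\]
The table also defines a map $\tau$ and a derivation $\delta$. In both rows the
$z_n$ are distinct, $\tau(z_n)=z_{n+1}$, and
\begin{equation}\label{eq:delta}
 p\circ\tau-p\circ\tau^{-1}=\delta p .
\end{equation}
Since $u_2\neq u_0$, we have $p\neq0$. Replacing $v$ by $v^{-1}$ if necessary, we
may assume that $p$ has a pole at infinity. We write $\sigma f=f\circ\tau^2$. This
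is an automorphism of the field $\C((1/z))$, and it commutes with $\delta$.

Now define
\[
 X=\gamma_0+p,\qquad Y_\pm=\gamma_1+p\circ\tau^{\pm1}.
\]
Then $X(z_{2n})=u_{2n}$ and $Y_\pm(z_{2n})=u_{2n\pm1}$. Rational functions that
agree at infinitely many points are equal, so \eqref{eq:vieta} gives
$H(X,V)=(V-Y_-)(V-Y_+)$. Together with \eqref{eq:delta} and the definitions, this
yields
\begin{equation}\label{eq:param}
 H(X,Y_\pm)=0,\qquad Y_+Y_-=X^2+bX+c,\qquad Y_+-Y_-=\delta X,\qquad \sigma Y_-=Y_+ .
\end{equation}

The functions $1/X$ and $1/Y_\pm$ are power series in $1/z$ without constant term.
We may substitute them in \eqref{eq:kernel}, and we find
\begin{equation}\label{eq:curve}
 F(1/X)+G(1/Y_\pm)=\frac1{XY_\pm}.
\end{equation}
Put $g=G(1/Y_-)$, so that $\sigma g=G(1/Y_+)$. Subtracting the two equations
\eqref{eq:curve} and using \eqref{eq:param}, we obtain
\begin{equation}\label{eq:diff}
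 \sigma g-g=r,\qquad\text{where}\quad
 r=\frac{Y_--Y_+}{XY_+Y_-}=-\frac{\delta X}{X\,(X^2+bX+c)}\in\C(z).
\end{equation}

In what follows, a regular point counts as a pole of order $0$. Near each $z_n$,
the derivation $\delta$ is a nonvanishing multiple of $d/dz$. Hence it raises a
positive pole order at $z_n$ by exactly one. Also, $\delta f/f$ has at most a
simple pole at $z_n$, and does have one if $f$ vanishes there.

\begin{lemma}\label{lem:poles}
The function $r$ has a pole of some order $m\geq1$ at $z_0$, and its order of pole
at $z_{2n}$ is less than $m$ for all $n\neq0$.
\end{lemma}

\begin{proof}
Recall that $X$ is nonconstant and that $X(z_0)=0$. Let $n\neq0$.

If $c>0$, then $r$ has a simple pole at $z_0$, as $\delta X/X$ does. Moreover
$u_{\pm1}\neq0$, so by Lemma~\ref{lem:nonzero} the value $u_{2n}u_{2n+1}u_{2n-1}$
of $XY_+Y_-$ at $z_{2n}$ is not zero. Thus $r$ is regular at $z_{2n}$.

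If $c=0$, then
\[
 -r=\frac{\delta X}{X}\cdot\frac1{X(X+b)}=\frac{\delta(X+b)}{X+b}\cdot\frac1{X^2}.
\]
The first expression shows that $m\geq2$. The second shows that the order at
$z_{2n}$ is at most $1$, because $X(z_{2n})=u_{2n}\neq0$ by
Lemma~\ref{lem:nonzero}.
\end{proof}

\subsection{Algebraic independence of the derivatives}

Let $k=\C(z)$ if $t<\frac12$, and let $k$ be the field of germs of meromorphic
functions at $z=\infty$ if $t=\frac12$. In both cases $k$ is a subfield of
$\C((1/z))$ stable under $\sigma$ and $\delta$.

\begin{proposition}\label{prop:holder}
The series $g,\delta g,\delta^2g,\dots$ are algebraically independent over $k$.
\end{proposition}

\begin{proof}
\emph{Step 1. If $h\in k$ and $\varphi=h-\sigma h$ is rational, then $h$ is
rational. If $\varphi=0$, then $h$ is constant.}

The first claim needs a proof only for $t=\frac12$. In that case $h$ is
meromorphic for $|z|>R$, infinity included, for some $R>0$. The formulas
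$h(z)=h(z+2N)+\sum_{j=0}^{N-1}\varphi(z+2j)$, for $N\geq1$, continue $h$
meromorphically from the half-plane $\operatorname{Re}z>R$ to $\C$. The
continuation agrees with $h$ on the connected set $|z|>R$. It is thus meromorphic
on the Riemann sphere, that is, rational. For the second claim, a rational
function fixed by $\sigma$ takes the same value at all the $z_{2n}$, so it is
constant.

\medskip
\emph{Step 2. If the proposition fails, there are $h\in\C(z)$ and
$\kappa_0,\dots,\kappa_N\in\C$, not all zero, with}
\begin{equation}\label{eq:telescope}
 h-\sigma h=\sum_{i=0}^N\kappa_i\,\delta^ir .
\end{equation}

Order the monomials in $T_0,\dots,T_N$ by total degree, then lexicographically.
Among the nonzero $P\in k[T_0,\dots,T_N]$ that vanish at
$\mathbf g=(g,\dots,\delta^Ng)$, choose one with the least leading monomial and
with leading coefficient $1$. Let $P^*$ be obtained from $P$ by applying $\sigma$
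to the coefficients and then replacing each $T_i$ by $T_i+\delta^ir$. By
\eqref{eq:diff} we have $\sigma(\delta^ig)=\delta^ig+\delta^ir$, so
$P^*(\mathbf g)=\sigma(P(\mathbf g))=0$. Since $P^*$ and $P$ have the same leading
term, minimality gives $P^*=P$.

The operation $*$ commutes with each $\partial/\partial T_i$, so it fixes all the
partial derivatives of $P$. As $P$ is not constant, one of those of order
$\deg P-1$ has degree exactly one. Write it as $h+\sum_i\kappa_iT_i$, with
$h,\kappa_i\in k$. Its invariance means that $\sigma\kappa_i=\kappa_i$ and that
\eqref{eq:telescope} holds. By Step~1, the $\kappa_i$ are constant, and then $h$
is rational.

\medskip
\emph{Step 3. Equation \eqref{eq:telescope} is impossible.}

Let $\ell$ be the largest index with $\kappa_\ell\neq0$, and let $M=m+\ell$. By
Lemma~\ref{lem:poles}, the right-hand side has a pole of order at least $M$ at
exactly one of the points $z_{2n}$, namely $z_0$. Let $I$ be the finite set of
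those $n$ for which $h$ has a pole of order at least $M$ at $z_{2n}$. The
corresponding set for $\sigma h$ is $I-1$, so $I$ contains $0$ or $1$. But then
$h-\sigma h$ has a pole of order at least $M$ at $z_{2n}$ for the two distinct
values $n=\max I$ and $n=\min I-1$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of (i)]
The series $F$ and $G$ are nonzero polynomial multiples of $Q(x,0)$ and $Q(0,y)$,
so it is equivalent to prove (i) for them. Suppose that $F,F',\dots,F^{(N)}$ are
algebraically dependent over $\cO_x$. The substitution $x=1/X$ is injective on
$\C[[x]]$ and maps $\cO_x$ into $k$. So the field generated over $k$ by
$F(1/X),\dots,F^{(N)}(1/X)$ has transcendence degree at most $N$. By
\eqref{eq:curve} it contains $g=1/(XY_-)-F(1/X)$, and by the chain rule it
contains $\delta g,\dots,\delta^Ng$. This contradicts
Proposition~\ref{prop:holder}. The same argument applies to $G$, with the
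substitution $y=1/Y_-$ and $g=G(1/Y_-)$.
\end{proof}

\begin{proof}[Proof of (ii)]
We first check that all the $F^{(i)}(x)$ and $G^{(j)}(y)$, for $i,j\geq0$, are
jointly algebraically independent over $\cO_{x,y}$. A relation between them can be
written as
\[
 \sum_\mu S_\mu\,\Phi_\mu(x)=0,\qquad S_\mu=\sum_\nu C_{\mu\nu}(x,y)\,\Psi_\nu(y),
\]
with $C_{\mu\nu}\in\cO_{x,y}$, where the $\Phi_\mu$ are distinct monomials in the
$F^{(i)}$ and the $\Psi_\nu$ are distinct monomials in the $G^{(j)}$. The
coefficient of $y^n$ in $S_\mu$ lies in $\cO_x$. Extracting the coefficient of
each $y^n$ in the relation and applying (i) to $F$, we get $S_\mu=0$ for all
$\mu$. Extracting the coefficient of each $x^n$ in $S_\mu=0$ and applying (i) to
$G$, we get $C_{\mu\nu}=0$.

Now fix $N$, and adjoin to the field of fractions of $\cO_{x,y}$ the $2N+1$ series
$Q$, $\partial_x^iQ$, $\partial_y^jQ$ with $1\leq i,j\leq N$. The resulting field
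contains $xy-KQ=F+G$, and also its derivatives $F^{(i)}$ and $G^{(j)}$ for
$1\leq i,j\leq N$. These $2N+1$ elements are algebraically independent by the
previous paragraph. Hence so are the $2N+1$ generators.
\end{proof}

\section{Remarks on the theorem and on its proof}\label{sec:remarks}

\paragraph{About mixed derivatives.}
Equation \eqref{eq:kernel} implies
\begin{equation}\label{eq:pde}
 \partial_x\partial_y(KQ)=1 .
\end{equation}
The definition at the beginning of \cite[\S3]{BDVR25} allows mixed derivatives,
and under a literal reading of it $Q(x,y)$ would be differentially algebraic. The
intended property, as the concluding section of that paper indicates, is the one
of \cite{DHRS20}: transcendence in $x$ and in $y$.

Theorem~\ref{thm:main}(ii) is stronger than that property, and it cannot be
improved. Indeed, by the Leibniz rule and induction on $i+j$, the derivatives of
\eqref{eq:pde} express each $\partial_x^i\partial_y^jQ$ with $i,j\geq1$ as an
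affine combination, over $\C(x,y)$, of the series in (ii). So every algebraic
partial differential equation for $Q$ over $\cO_{x,y}$ reduces, modulo
\eqref{eq:pde} and its derivatives, to the trivial one.

\paragraph{Two examples.}
Take $t=\frac12$, so that the points $z_{2n}$ are the even integers. For models
$\mathcal A$ and $\mathcal D$ the construction gives
\begin{align*}
 \mathcal A:&\quad u_n=n\sqrt{-1}, & X&=z\sqrt{-1}, & r&=\frac{2}{z(z^2-1)};\\
 \mathcal D:&\quad u_n=-\lfloor n^2/4\rfloor, & X&=-z^2/4, & r&=\frac{64}{z^3(4-z^2)}.
\end{align*}
In the first case the kernel is reducible, but this calls for no special
treatment. In the second case the three poles of $r$ lie on one orbit, which is
why Lemma~\ref{lem:poles} compares their orders.

\paragraph{General weights.}
Suppose that \SE{} and \NW{} have arbitrary positive weights $w_1$ and $w_2$.
Replacing $x$ by $x\sqrt{w_2/w_1}$ and $t$ by $t/\sqrt{w_1w_2}$ brings both weights
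back to $1$. Theorem~\ref{thm:main} therefore holds for every positive weighting
of the five step sets, in the range $0<t\leq1/(2\sqrt{w_1w_2})$, with the strong
form at the endpoint. In \cite[\S5.4]{BDVR25}, arbitrary weights are reached for
the two models with three steps.

\section{Conclusion and open questions}

The model enters the transcendence argument only through the recurrence
\eqref{eq:rec}. The inequality $t\leq\frac12$ makes its auxiliary sequences
monotone. The critical value $t=\frac12$ is the one at which its characteristic
roots $v$ and $v^{-1}$ merge, so that $\sigma$ becomes a translation and Step~1
applies to meromorphic germs. We have said nothing about the nature of $Q(1,1,t)$
as a function of $t$. Nor do we know what should replace \eqref{eq:rec} for
singular walks with large steps, whose kernel is in general no longer a conic in
$1/x$ and $1/y$.

\begin{thebibliography}{BDVR25}
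\small

\bibitem[Abr71]{Abr71}
S.~A. Abramov. On the summation of rational functions.
{\em USSR Comput. Math. Math. Phys.}, 11(4):324--330, 1971.

\bibitem[BDVR24]{BDVR24}
A.~Bostan, L.~Di~Vizio, and K.~Raschel. Differential transcendence of Bell numbers
and relatives: a Galois theoretic approach.
{\em Amer. J. Math.}, 146(6):1577--1615, 2024.

\bibitem[BDVR25]{BDVR25}
A.~Bostan, L.~Di~Vizio, and K.~Raschel. Singular walks in the quarter plane and
Bernoulli numbers. Preprint, arXiv:2504.13542, 2025.

\bibitem[BMM10]{BMM10}
M.~Bousquet-M\'elou and M.~Mishna. Walks with small steps in the quarter plane.
{\em Contemp. Math.}, 520:1--39, 2010.

\bibitem[Bon26]{Bon26}
P.~Bonnet. Walks in the quadrant with interacting boundaries: genus zero case.
Preprint, arXiv:2603.07827, 2026.

\bibitem[DHRS20]{DHRS20}
T.~Dreyfus, C.~Hardouin, J.~Roques, and M.~F. Singer. Walks in the quarter plane:
genus zero case. {\em J. Combin. Theory Ser. A}, 174:105251, 2020.

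\bibitem[FIM17]{FIM17}
G.~Fayolle, R.~Iasnogorodski, and V.~Malyshev.
{\em Random walks in the quarter plane}. Springer, second edition, 2017.

\bibitem[H\"ol87]{Hol87}
O.~H\"older. Ueber die Eigenschaft der Gammafunction keiner algebraischen
Differentialgleichung zu gen\"ugen. {\em Math. Ann.}, 28:1--13, 1887.

\bibitem[HS08]{HS08}
C.~Hardouin and M.~F. Singer. Differential Galois theory of linear difference
equations. {\em Math. Ann.}, 342(2):333--377, 2008.

\bibitem[Ish98]{Ish98}
K.~Ishizaki. Hypertranscendency of meromorphic solutions of a linear functional
equation. {\em Aequationes Math.}, 56(3):271--283, 1998.

\bibitem[Kar81]{Kar81}
M.~Karr. Summation in finite terms. {\em J. ACM}, 28(2):305--350, 1981.

\bibitem[Kla03]{Kla03}
M.~Klazar. Bell numbers, their relatives, and algebraic differential equations.
{\em J. Combin. Theory Ser. A}, 102(1):63--87, 2003.

\bibitem[MM14]{MM14}
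S.~Melczer and M.~Mishna. Singularity analysis via the iterated kernel method.
{\em Combin. Probab. Comput.}, 23(5):861--888, 2014.

\bibitem[MR09]{MR09}
M.~Mishna and A.~Rechnitzer. Two non-holonomic lattice walks in the quarter plane.
{\em Theoret. Comput. Sci.}, 410(38--40):3616--3630, 2009.

\bibitem[Oga14]{Oga14}
H.~Ogawara. Differential transcendency of a formal Laurent series satisfying a
rational linear $q$-difference equation. {\em Funkcial. Ekvac.}, 57(3):477--488, 2014.

\bibitem[Ost46]{Ost46}
A.~Ostrowski. Sur les relations alg\'ebriques entre les int\'egrales ind\'efinies.
{\em Acta Math.}, 78:315--318, 1946.

\bibitem[Sch10]{Sch10}
C.~Schneider. Parameterized telescoping proves algebraic independence of sums.
{\em Ann. Comb.}, 14(4):533--552, 2010.

\end{thebibliography}
\end{document}
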